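\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal finite-resource teleportation stretching for bosonic Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how tightly the relative entropy of entanglement can bound the secret-key capacity of a phase-insensitive Gaussian channel when the channel is simulated with a resource state of limited energy. For Braunstein-Kimble teleportation, we find the optimal bound over all two-mode resources, Gaussian or not. At equal energy, it is strictly smaller than the bounds of Laurenza \textit{et al.} [Sci. Rep. \textbf{8}, 15267 (2018); Phys. Rev. A \textbf{100}, 042301 (2019)]. For pure loss and quantum-limited amplification, it remains optimal when teleportation is replaced by arbitrary local operations and classical communication. For every phase-insensitive channel which is neither the identity nor entanglement-breaking, we prove that the best simulation with $M$ modes and $N$ photons per party exceeds the infinite-energy bound by $\Theta(N^{-M})$. The results extend to chains of quantum repeaters.
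\end{abstract}
\maketitle

\section{Introduction}

The secret-key capacity $K$ of a quantum channel is the highest key rate that two users can reach with adaptive local operations and classical communication (LOCC). For phase-insensitive bosonic Gaussian channels~\cite{RMP}, the benchmark is the upper bound $\Phi$ of Pirandola, Laurenza, Ottaviani and Banchi (PLOB)~\cite{PLOB}. It comes from teleportation stretching: each transmission is replaced by an LOCC acting on a resource state, and the key rate is bounded by the relative entropy of entanglement (REE)~\cite{VP} of that state. The resource behind $\Phi$ is a Choi matrix of infinite energy.

Laurenza, Braunstein and Pirandola~\cite{LBP} showed that stretching also works with the finite-energy states of Ref.~\cite{LS}, at the price of a looser bound (see also Ref.~\cite{KW}). Later, Ref.~\cite{L19} used the wider Gaussian family of Ref.~\cite{TDR} to obtain bounds that tend to $\Phi$ as the energy grows. To our knowledge, these are the best finite-resource bounds so far. They all rely on Gaussian resources, Braunstein-Kimble (BK) teleportation~\cite{BK} and a Gaussian separable state in the REE. This leaves two questions. What is the best bound available at a given energy? And can some non-Gaussian simulation reach $\Phi$ with finite energy?

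Recent work has settled several neighbouring problems. Photon-number sectors have led to capacities and converse bounds when the \emph{transmitted} energy is constrained~\cite{P1,Falco,P2}. Barber and Pirandola~\cite{BP} have shown that the sector formula of Ref.~\cite{P2} is the exact regularized REE of the corresponding Gaussian states, and that $\Phi$ is a quantum capacity under operations preserving positivity of the partial transpose. The pure-state entanglement needed to simulate quantum-limited channels is studied in Refs.~\cite{Wilde,GA}. These works do not optimize the REE over the resources that simulate a channel.

Here we carry out this optimization. We solve it exactly for BK teleportation (Theorem~\ref{th1}) and, for quantum-limited channels, for arbitrary LOCCs (Theorem~\ref{th2}). For noisy channels, we prove that any resource $\sigma$, used with any LOCC, satisfies
\begin{equation}
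E_R^\infty(\sigma)\geq\Phi+e^{-S(\sigma_A)}/C ,
\end{equation}
where $E_R^\infty$ is the regularized REE, $S(\sigma_A)$ is a local entropy, and $C$ depends only on the channel (Theorem~\ref{th3}). Finite energy on finitely many modes therefore never reaches $\Phi$, and we obtain the optimal order of convergence (Theorem~\ref{th4}). All our improvements concern finite resources; the value $\Phi$ itself is not lowered.

Section~\ref{sec2} sets up the problem. Teleportation is optimized in Sec.~\ref{sec3}, and general simulations are treated in Sec.~\ref{sec4}. Section~\ref{sec5} covers repeater chains and Sec.~\ref{sec6} concludes.

\section{Simulation of Gaussian channels with limited resources\label{sec2}}

\subsection{Preliminaries}

Logarithms are natural and the vacuum variance is $1/2$. We set $f(x)=x\ln x$ and $g(x)=f(x+1)-f(x)$. A phase-insensitive channel $\mathcal E$ transforms the mean value and covariance matrix as $\bar x\to\sqrt\eta\,\bar x$ and $\mathbf V\to\eta\mathbf V+\nu\mathbf I$, with $\nu\geq|1-\eta|/2$. Throughout, we exclude the identity ($\nu=0$) and the entanglement-breaking channels [$\nu\geq(1+\eta)/2$].

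Given a mode $a$ of Alice and a mode $b$ of Bob, define
\begin{equation}
z=b-\sqrt\eta\,a^\dagger,\qquad [z,z^\dagger]=1-\eta=:\Delta,\qquad D(\lambda)=e^{\lambda z^\dagger-\bar\lambda z}.
\end{equation}
The unitary $D(\lambda)$ displaces $a$ by $\sqrt\eta\,\bar\lambda$ and $b$ by $\lambda$. BK teleportation with gain $\sqrt\eta$ outputs the mode $\sqrt\eta\,a_{\rm in}+z$. Hence it simulates $\mathcal E$ over a two-mode state $\sigma$ if and only if
\begin{equation}
\Tr[\sigma D(\lambda)]=e^{-\nu|\lambda|^2}\quad\text{for all }\lambda .\label{BK}
\end{equation}

Let $\rho_r$ be the state obtained by sending half of a two-mode squeezed vacuum, with squeezing $r$, through $\mathcal E$. It obeys
\begin{equation}
\Tr[\rho_rD(\lambda)]=e^{-\nu_r|\lambda|^2},\qquad \nu_r\downarrow\nu\ \text{ as }r\to\infty .\label{choi}
\end{equation}
For pure loss, $\rho_r$ is annihilated by $b-\sqrt\eta\tanh(r)\,a^\dagger$. For a quantum-limited amplifier, it is annihilated by $a-\eta^{-1/2}\tanh(r)\,b^\dagger$.

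These are the only properties of the channel that we use. They are preserved if we exchange Alice with Bob and replace $(\eta,\nu)$ by $(1/\eta,\nu/\eta)$. \emph{We therefore take $\eta\leq1$, and every statement applies to amplifiers after this exchange.}

Put $\delta=(1+\eta)/2-\nu$, so that $0<\delta\leq\eta$ and $\delta<1$. The channel is quantum-limited if $\delta=\eta$ and noisy otherwise. The bounds of Ref.~\cite{PLOB} take the single form
\begin{equation}
\Phi=\int_0^\delta\frac{(\delta-v)\,dv}{(1-v)(\eta-v)} .\label{Phi}
\end{equation}
For thermal loss, $\nu=(1-\eta)(\bar n+1/2)$, this is $-\ln[(1-\eta)\eta^{\bar n}]-g(\bar n)$. For additive noise, $\eta=1$ and $\nu=\xi$, it is $\xi-1-\ln\xi$.

\subsection{General simulations}

A simulation of $\mathcal E$ is a bipartite state $\sigma$ together with an LOCC $\mathcal T$ such that $\mathcal E(\rho)=\mathcal T(\rho\otimes\sigma)$ for all $\rho$. The LOCC may have any finite number of rounds, with discrete or continuous outcomes. Teleportation stretching gives~\cite{PLOB,LBP}
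\begin{equation}
K(\mathcal E)\leq E_R^\infty(\sigma):=\lim_n\frac1n\inf_{\tau\ \rm separable}S(\sigma^{\otimes n}\|\tau).\label{stretch}
\end{equation}
We define $\mathcal B_{M,N}(\mathcal E)$ as the infimum of $E_R^\infty(\sigma)$ over all simulations in which each party holds $M$ modes of $\sigma$, with at most $N$ mean photons in total. An empty infimum is $+\infty$. Then $K\leq\mathcal B_{M,N}$, and no choice of separable state in the REE gives a smaller bound with these resources.

\section{Optimal finite-resource stretching by teleportation\label{sec3}}

\subsection{Gaussian resource states}

Write $k=\langle a^\dagger a\rangle$, $l=\langle b^\dagger b\rangle$ and $c=\operatorname{Re}\langle ab\rangle$. The second-order terms of Eq.~(\ref{BK}) give $2\sqrt\eta\,c=l+\eta k+\delta$, so that
\begin{equation}
m:=c^2-kl=\delta k+\frac{(l-\eta k+\delta)^2}{4\eta}>0 .\label{m}
\end{equation}
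Let $\sigma_{klc}$ be the zero-mean Gaussian state whose covariance matrix has diagonal blocks $(k+1/2)\mathbf I$ and $(l+1/2)\mathbf I$, and off-diagonal block $c\,\mathrm{diag}(1,-1)$. It exists if and only if $m\leq\min\{k,l\}$, and with the above $c$ it satisfies Eq.~(\ref{BK}).

The state $\sigma_{klc}$ is a two-mode squeezed vacuum with $k$ photons per mode, sent through a phase-insensitive channel of intensity gain $c^2/[k(k+1)]$. Its regularized REE is therefore known~\cite[Theorem 5]{BP}. If $j<j'$ are the roots of $x^2-(1+k+l)x+c^2$, and $p=k-j$, $q=l-j$, then
\begin{equation}
E_R^\infty(\sigma_{klc})=f(j)+f(j')-f(k)-f(l)-g(p)-g(q),\label{BPf}
\end{equation}
where $g(p)+g(q)=S(\sigma_{klc})$. This expression equals
\begin{equation}
F(k,l,m):=\int_0^m\ln\left[1+\frac{m-u}{(k-u)(l-u)}\right]du .\label{F}
\end{equation}
To see this, write the bracket as $(j-u)(j'-u)/[(k-u)(l-u)]$ and integrate. At $u=m$ the four factors are $pq$, $(1+p)(1+q)$, $p(1+q)$ and $q(1+p)$. Note that $F$ increases with $m$.

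References~\cite{LBP,L19} instead use the bound $\Psi=S(\sigma_{klc}\|\sigma_{klc_0})$ with $c_0=\sqrt{kl}$. Let us compare the two as functions of $c$, at fixed $k$ and $l$. Since $\ln\sigma_{klc_0}$ is quadratic in the field operators, $\Psi+S(\sigma_{klc})$ is affine in $c$. From Eq.~(\ref{BPf}),
\begin{equation}
\frac{d}{dc}\left[F+S(\sigma_{klc})\right]=-\frac{2\theta}{\sinh\theta},\qquad \cosh\theta=\frac{1+k+l}{2c},\label{deriv}
\end{equation}
which is strictly decreasing in $c$. Thus $\Psi-F$ is strictly convex. Both $\Psi$ and $F$ vanish at $c_0$ together with their first derivatives, so $F<\Psi$ whenever $m>0$.

\subsection{Non-Gaussian resource states}

We now show that non-Gaussian states give no advantage in teleportation. This is an extremality property in the spirit of Ref.~\cite{WGC}. We prove it with a test on photon-number sectors, a tool applied to Gaussian states in Ref.~\cite{BP}.

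Let $\sigma$ be any finite-energy state obeying Eq.~(\ref{BK}), and put $m'=|\langle ab\rangle|^2-kl$. Then $m\leq m'\leq\min\{k,l\}$, the second inequality being Cauchy-Schwarz. On $n$ copies, define $\mathsf K=\sum_ia_i^\dagger a_i$, $\mathsf L=\sum_ib_i^\dagger b_i$ and $\mathsf J=\sum_ia_ib_i$. The operators $\mathsf K$, $\mathsf L$ and $\mathsf J^\dagger\mathsf J$ commute. On the sectors with $\mathsf K,\mathsf L\geq h$, set
\begin{equation}
W_h=\frac{\mathsf J^{\dagger h}\mathsf J^h}{\prod_{i=0}^{h-1}(\mathsf K-i)(\mathsf L-i)}
=\prod_{i=0}^{h-1}\left[1+\frac{\mathsf J^\dagger\mathsf J-\mathsf{KL}-i(n-1)}{(\mathsf K-i)(\mathsf L-i)}\right],\label{Wh}
\end{equation}
and set $W_h=0$ elsewhere. The second form follows by induction from $[\mathsf J,\mathsf J^\dagger]=n+\mathsf K+\mathsf L$.

A product vector in one sector is a pair of normalized symmetric tensors. The mean of $W_h$ is the squared norm of their contraction over $h$ indices, which is at most $1$. Since $W_h$ is block diagonal, its mean is at most $1$ on every separable state.

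In $\sigma^{\otimes n}$, the law of large numbers applies to $\mathsf K/n$, to $\mathsf L/n$, and to the Hermitian and anti-Hermitian parts of $\mathsf J/n$. Let $\psi_n$ purify $\sigma^{\otimes n}$, and let $P$ project onto $\mathsf K+\mathsf L\leq(k+l+1)n$. The operators $P\mathsf J/n$ and $P\mathsf J^\dagger/n$ are uniformly bounded. It follows that $P(\mathsf J/n-\langle ab\rangle)\psi_n\to0$ in norm, and similarly for $\mathsf J^\dagger$. Using $P\mathsf J^\dagger=P\mathsf J^\dagger P$, we find that $\mathsf J^\dagger\mathsf J/n^2\to kl+m'$ in probability.

Take $h=\lfloor nm''\rfloor$ with $0<m''<m'$. By Eq.~(\ref{Wh}), $n^{-1}\ln W_h$ converges in probability to the integral defining $F(k,l,m')$, cut off at $u=m''$. For any $R$ below this value, the event $W_h\geq e^{nR}$ has probability tending to $1$, whereas its probability on separable states is at most $e^{-nR}$. Data processing gives $E_R^\infty(\sigma)\geq R$. Letting $m''\to m'$, we get $E_R^\infty(\sigma)\geq F(k,l,m')\geq F(k,l,m)$. We have proved the following.

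\begin{theorem}\label{th1}
With $m$ and $F$ as in Eqs.~(\ref{m}) and (\ref{F}), the secret-key capacity satisfies
\begin{equation}
K(\mathcal E)\leq\Upsilon_N(\mathcal E):=\min\{F(k,l,m):\ m\leq k\leq N,\ m\leq l\leq N\}.
\end{equation}
The value $\Upsilon_N$ is the minimum of $E_R^\infty$ over all two-mode states, with at most $N$ mean photons per party, that simulate $\mathcal E$ by BK teleportation. It is strictly smaller than the bound $\Psi$ of Refs.~\cite{LBP,L19} for every resource $\sigma_{klc}$ within this energy budget.
\end{theorem}

\subsection{Behaviour at large energy}

For a noisy channel, introduce the integrals
\begin{equation}
\gamma=\int_0^\delta\!\frac{dv}{(1-v)(\eta-v)},\quad
I_1=\int_0^\delta\!\frac{(\delta-v)\,dv}{(1-v)(\eta-v)^2},\quad
I_2=\int_0^\delta\!\frac{(\delta-v)^2\,dv}{(1-v)^2(\eta-v)^2}.\label{ints}
\end{equation}
Take $k=N$ and $l=\eta N+y$ with $y$ fixed, and substitute $u=Nv$ in Eq.~(\ref{F}). This gives
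\begin{equation}
F=\Phi+\frac1N\left[\frac{\gamma(y+\delta)^2}{4\eta}-yI_1-\frac{I_2}2\right]+O(N^{-2}).
\end{equation}
The bracket is smallest at $y=2\eta I_1/\gamma-\delta$. This value vanishes for $\eta=1$, so it is always admissible for large $N$. Hence
\begin{equation}
\Upsilon_N\leq\Phi+\frac1N\left(\delta I_1-\frac{\eta I_1^2}{\gamma}-\frac{I_2}2\right)+O(N^{-2}).\label{upper}
\end{equation}
For additive noise, the coefficient of $1/N$ is $(1-\xi)^3/(12\xi)$. On the same state, Eq.~(\ref{deriv}) gives $\Psi-F=(1-\xi)^2/(12N)+O(N^{-2})$. The leading excess over $\Phi$ is thus that of Ref.~\cite{L19} multiplied by $1-\xi$.

\section{Finite-resource bounds for arbitrary simulations\label{sec4}}

\subsection{Local spectra in a simulation}

A general LOCC can change the energy at will, so the previous argument no longer applies. What it cannot do, on average, is flatten the local spectrum of the resource. For a state with eigenvalues $p_1\geq p_2\geq\cdots$, write $w_R=p_1+\cdots+p_R$.

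Purify $\sigma$ with a system $E$, and run the simulation on half of a two-mode squeezed vacuum prepared by the sender. We may assume that all ancillas are pure, all discarded systems are measured, and all outcomes are announced (see Ref.~\cite{Holevo} for continuous outcomes). Each outcome $x$ then leaves a pure state of $E$ and the output modes $a,b$. Its marginal $\omega^x$ on the two modes satisfies $\mathbb E\,\omega^x=\rho_r$ and~\cite{Vidal}
\begin{equation}
\mathbb E\,S(\omega_A^x)\leq S(\sigma_A),\qquad \mathbb E\,w_R(\omega_A^x)\geq w_R(\sigma_A).\label{mono}
\end{equation}
Indeed, consider the cut between Alice and the rest. Both sides have the same nonzero spectrum, each local step preserves the average state of the other side, $S$ is concave and $w_R$ is convex. The same holds for Bob.

Alice may store any countably valued function of $x$ in a classical register $X$. The resulting state $\omega$ of $XA$ and $B$ is obtained from $\sigma$ by LOCC, so
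\begin{equation}
E_R^\infty(\sigma)\geq E_R^\infty(\omega),\qquad \Tr_X\omega=\rho_r.\label{flag}
\end{equation}

\subsection{Pure-loss channel and quantum-limited amplifier}

Let $\delta=\eta$ and assume $S(\sigma_A)\leq g(N)$. The REE is at least the coherent information~\cite{PVP}, and so is its regularization, since the coherent information is additive. Applying this to Eq.~(\ref{flag}), for finer and finer finite partitions of the outcomes, gives
\begin{equation}
E_R^\infty(\sigma)\geq\mathbb E\,[S(\omega_A^x)-S(\omega^x)].\label{coh}
\end{equation}
The limit is justified because $\rho_r$ has finite entropies, and Holevo quantities converge under refinement by convexity and lower semicontinuity of the relative entropy.

Put $\eta'=\eta\tanh^2r$ and $G=1/(1-\eta')$. Almost every $\omega^x$ is supported in the kernel of $b-\sqrt{\eta'}a^\dagger$, as $\rho_r$ is. Therefore $\omega^x=U(\tau^x\otimes|0\rangle\langle0|)U^\dagger$, where $U$ is the two-mode squeezer of gain $G$. In particular, $\omega_A^x$ is the output of a quantum-limited amplifier with input $\tau^x$.

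By Ref.~\cite{DTG}, an input of entropy $g(p)$ to this amplifier has output entropy at least $g(Gp+G-1)$. Hence $S(\omega_A^x)\geq g(G-1)$, and the bracket in Eq.~(\ref{coh}) is at least $\varphi[S(\omega_A^x)]$, where
\begin{equation}
\varphi[g(k)]=g(k)-g[(1-\eta')k-\eta'],\qquad k\geq G-1 .
\end{equation}
With $u=1/(1+k)$, the derivative of $\varphi$ is
\begin{equation}
\varphi'=1-\frac{\ln(1-Gu)}{G\ln(1-u)}=1-\frac{\sum_{i\geq1}G^{i-1}u^i/i}{\sum_{i\geq1}u^i/i}.
\end{equation}
The last ratio is a weighted mean of the increasing sequence $G^{i-1}$. It is at least $1$ and increases with $u$, so $\varphi$ is decreasing and convex. Jensen's inequality and Eq.~(\ref{mono}) now give $N\geq G-1$ and $E_R^\infty(\sigma)\geq\varphi[g(N)]$. We then let $r\to\infty$.

The limiting value is attained in Theorem~\ref{th1} by $k=N$ and $l=m=\eta(N+1)$, for which $F=g(k)-g(k-l)$. Using $g(k)=1-\ln u-\sum_{i\geq1}u^i/[i(i+1)]$, we arrive at an exact result.

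\begin{theorem}\label{th2}
Let $\mathcal E$ be quantum-limited. Any simulation with $S(\sigma_A)\leq g(N)$ has $N\geq\eta/(1-\eta)$ and
\begin{equation}
E_R^\infty(\sigma)\geq g(N)-g[(1-\eta)N-\eta]=\Phi+\sum_{i\geq1}\frac{(1-\eta)^{-i}-1}{i(i+1)(N+1)^i}.\label{exact}
\end{equation}
For every such $N$, the right-hand side equals both $\mathcal B_{1,N}$ and $\Upsilon_N$.
\end{theorem}

This curve starts at the entanglement cost $g[\eta/(1-\eta)]$ of the channel~\cite{Wilde} and decreases to its secret-key capacity.

\subsection{Thermal-loss, noisy amplifier and additive-noise channels}

Let $\delta<\eta$. The coherent information of the Choi matrix is now below $\Phi$, so a different method is needed. We start from a witness $W$ that certifies the value $\Phi$, and show that it can be improved whenever Alice's state has weight on a subspace of finite dimension.

Fix $R\geq1$ and a countable dense family of rank-$R$ projectors. Let $X$ label the first of them that has weight at least $w_R(\omega_A^x)/2$ in $\omega_A^x$. This defines a projector $\Pi^0$ on $XA$, block diagonal in $X$ with blocks of rank $R$, such that
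\begin{equation}
w:=\Tr(\omega\Pi^0)\geq w_R(\sigma_A)/2.\label{w}
\end{equation}
We regard $\psi=\omega^{1/2}$ and $\psi_1=z^\dagger\psi$ as Hilbert-Schmidt vectors, and take $r$ so large that $\nu_r\leq2\nu$. By Eq.~(\ref{choi}), all moments of $z,z^\dagger$ up to fourth order are then uniformly bounded. Below, $C$ and the constants in $O(\cdot)$ depend only on $\eta$ and $\nu$, and may change from line to line.

With $\gamma$ as in Eq.~(\ref{ints}), we have $\Phi=-\ln(1-\delta)-\gamma(\eta-\delta)$. Since $\langle z^\dagger z\rangle=\eta-\delta+\nu_r-\nu$, the operator
\begin{equation}
W=\frac{e^{-\gamma z^\dagger z}}{1-\delta}\qquad\text{satisfies}\qquad \Tr(\omega\ln W)=\Phi-\gamma(\nu_r-\nu).\label{W}
\end{equation}
We will also use the Weyl expansion, valid for $\operatorname{Re}s>0$,
\begin{equation}
V:=e^{-sz^\dagger z}=\int d^2\lambda\,\mu(\lambda)D(\lambda),\qquad
\mu(\lambda)=\frac{e^{-(1/\chi-\Delta/2)|\lambda|^2}}{\pi\chi},\qquad \chi=\int_0^se^{-\Delta u}du .\label{weyl}
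\end{equation}
For $\Delta>0$ this is the usual expansion of a thermal operator of the mode $z/\sqrt\Delta$. For $\Delta=0$ it is a Fourier transform.

Our first tool converts decompositions of $\psi$ into lower bounds on the regularized REE. It adapts the interpolation technique of Refs.~\cite{Junge,SBT}. The superscript $\Gamma$ denotes partial transposition.

\begin{lemma}\label{l1}
Let $Q(t)>0$ be a measurable function with finitely many values. Suppose that, for each real $t$, there are a bounded operator $\Xi$ and Hilbert-Schmidt operators $y,y'$ such that
\begin{equation}
W^{(1+it)/2}\psi=\Xi^\dagger y+y',\qquad \|(\Xi^\dagger\Xi)^\Gamma\|^{1/2}\|y\|_2+\|y'\|_2\leq Q(t).\label{dec}
\end{equation}
Then, with the probability density $\beta(t)=\pi/[2(1+\cosh\pi t)]$,
\begin{equation}
E_R^\infty(\omega)\geq\Tr(\omega\ln W)-2\int dt\,\beta(t)\ln Q(t).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Write $\omega_n=\omega^{\otimes n}$ and $W_n=W^{\otimes n}$, and let $\tau$ be separable with $S(\omega_n\|\tau)<\infty$. The function
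\begin{equation}
H(\zeta)=\Tr\big[\omega_n^{(1-\zeta)/2}\tau^{\zeta/2}\;W_n^{\zeta/2}\omega_n^{1/2}\big]
\end{equation}
is bounded and continuous for $0\leq\operatorname{Re}\zeta\leq1$, and analytic inside. H\"older's inequality gives $|H(it)|\leq1$ and $|H(1+it)|\leq\|\tau^{1/2}(\Xi^\dagger y+y')^{\otimes n}\|_1$.

Expand the tensor power. Since $\tau^\Gamma$ is a state, $\|\tau^{1/2}(\Xi^{\dagger\otimes h}\otimes I)\|_2^2\leq\|(\Xi^\dagger\Xi)^\Gamma\|^h$, for any choice of the $h$ copies. Applying H\"older's inequality to each term and summing gives $|H(1+it)|\leq Q(t)^n$. Hirschman's theorem~\cite{Hirschman} then yields, for $0<\theta<1$,
\begin{equation}
\ln|H(\theta)|\leq n\int dt\,\frac{\sin\pi\theta}{2(\cosh\pi t+\cos\pi\theta)}\ln Q(t).\label{hir}
\end{equation}
As $\theta\downarrow0$, we have $\|\omega_n^{(1-\theta)/2}\tau^{\theta/2}-\omega_n^{1/2}\|_2\to0$ and $\|(W_n^{\theta/2}-1)\omega_n^{1/2}\|_2=O(\theta)$. Hence
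\begin{equation}
H(\theta)=\Tr(\omega_n^{1-\theta/2}\tau^{\theta/2})+\Tr(\omega_nW_n^{\theta/2})-1+o(\theta)
=1+\frac\theta2\left[n\Tr(\omega\ln W)-S(\omega_n\|\tau)\right]+o(\theta).
\end{equation}
Dividing Eq.~(\ref{hir}) by $n\theta$ and letting $\theta\downarrow0$ proves the claim.~$\blacksquare$

\medskip
The second tool is a family of perturbations of $W$ whose partial transpose grows only at second order.

\begin{lemma}\label{l2}
Let $T_1,T_2$ be bounded operators on $XA$, and $\kappa^2=\delta/[\eta(1-\delta)]$. The bounded operator $\Xi^\dagger=(1+T_1z^\dagger+T_2z^{\dagger2})W^{1/2}$ satisfies
\begin{equation}
\|(\Xi^\dagger\Xi)^\Gamma\|\leq1+\kappa^{-2}\|T_1\|^2+2\kappa^{-4}\|T_2\|^2 .\label{pt}
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Mix $a$ and $b$ with local ancillas $a_0$ and $b_0$ on beam splitters, whose first outputs are
\begin{equation}
a_1=\sqrt\delta\,a+\sqrt{1-\delta}\,a_0,\qquad b_1=\sqrt{\delta/\eta}\,b+\sqrt{1-\delta/\eta}\,b_0 .
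\end{equation}
Let $\Xi_j$ be the map that prepares the ancillas in the Fock state $|j,0\rangle$, applies the beam splitters, and contracts $a_1b_1$ with $\langle\Omega|=\sum_i\langle i,i|$. This contraction is a bounded bilinear map of the two local vectors, so identities checked on coherent states extend to all product vectors.

On a coherent state, $\|\Xi_0|\alpha,\alpha'\rangle\|^2=\exp[-(\delta/\eta)|\alpha'-\sqrt\eta\,\bar\alpha|^2]$. Equation~(\ref{weyl}) at $s=\gamma$, where $\chi=\kappa^2$, gives the same value for the mean of $W$. Thus $\Xi_0^\dagger\Xi_0=W$. Moreover, $\langle\Omega|a_1^\dagger=\langle\Omega|b_1$ implies $\sqrt{j+1}\,\Xi_{j+1}=\kappa\,\Xi_jz$.

Now replace the preparation of Alice's ancilla by the map
\begin{equation}
J=I\otimes|0\rangle+\kappa^{-1}T_1^\dagger\otimes|1\rangle+\sqrt2\,\kappa^{-2}T_2^\dagger\otimes|2\rangle .
\end{equation}
The overall map becomes $\Xi_0(1+zT_1^\dagger+z^2T_2^\dagger)$. Therefore $\Xi^\dagger\Xi$ is $|\Omega\rangle\langle\Omega|\otimes I$ conjugated by local isometries and by $J$. Partial transposition turns $|\Omega\rangle\langle\Omega|$ into the swap, of norm $1$, and Bob's isometry into its complex conjugate. The norm is thus at most $\|J\|^2$, which gives Eq.~(\ref{pt}).~$\blacksquare$

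\medskip
The third tool supplies the perturbation. For an operator $T$ on $XA$, the translate $T_\lambda=D(\lambda)^\dagger TD(\lambda)$ also acts on $XA$. Its derivatives in $\lambda$ and $\bar\lambda$ at zero are $\partial T=[T,z^\dagger]$ and $\bar\partial T=[z,T]$. Our construction is an operator version of the Ahlfors-Beurling estimate for the Cauchy transform~\cite{AB}.

\begin{lemma}\label{l3}
For every $L\geq1$ there is an operator $T$ on $XA$, with $T_\lambda$ smooth in norm, such that:
(i) $T$ and its first and second derivatives have norm at most $CB$, where $B=\sqrt R\,L/w$;
(ii) its second derivatives have norm at most $C/L$;
(iii) $\langle\psi_1,(\partial T)\psi_1\rangle\geq w^2/C$.
\end{lemma}

\noindent\textit{Proof.} We first transfer the weight in Eq.~(\ref{w}) from $\psi$ to $\psi_1$. Set $\tilde D(\lambda)=e^{-\Delta|\lambda|^2/2}D(\lambda)$, so that $\partial_\lambda\tilde D(\lambda)\psi=\tilde D(\lambda)\psi_1$. Since $\partial_\lambda(\pi\bar\lambda)^{-1}$ is the Dirac distribution, integration by parts gives, for $u>0$,
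\begin{equation}
\psi=\int d^2\lambda\,\frac{e^{-|\lambda|^2/u}}{\pi u}\tilde D(\lambda)\psi-\int d^2\lambda\,\frac{e^{-|\lambda|^2/u}}{\pi\bar\lambda}\tilde D(\lambda)\psi_1 .
\end{equation}
By Eq.~(\ref{choi}), $|\langle D(\lambda')\psi,D(\lambda)\psi\rangle|\leq e^{-\nu|\lambda-\lambda'|^2}$. The first integral therefore has squared norm at most $1/(1+2u\nu)$, which is below $w/4$ for $u=2/(\nu w)$. The kernel of the second integral has $L^1$ norm $\sqrt{\pi u}$. Applying $\Pi^0$, we find a point $\lambda_0$ such that $\Pi^1=\Pi^0_{\lambda_0}$ obeys
\begin{equation}
\|\Pi^1\psi_1\|_2\geq\alpha_0:=w\sqrt{\nu/(8\pi)} .
\end{equation}

Next we make this weight stable under translations. We have $\|(D(\lambda)-1)\psi_1\|_2\leq C|\lambda|$. Choose $O(L^2/w^2)$ points $\lambda_i$ such that every point of the disc $|\lambda|\leq L$ lies within $\alpha_0/(2C)$ of one of them. Let $\Pi$ project onto the span of the ranges of the $\Pi^1_{-\lambda_i}$. It is block diagonal, with blocks of rank $O(B^2)$. For $|\lambda|\leq L$ and the nearest $\lambda_i$,
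\begin{equation}
\|\Pi_\lambda\psi_1\|_2\geq\|\Pi^1D(\lambda-\lambda_i)\psi_1\|_2\geq\alpha_0/2 .\label{stable}
\end{equation}

Finally, fix a smooth nondecreasing function $\varrho$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Define the weak integral
\begin{equation}
T=\int d^2\lambda\,\phi(\lambda)\Pi_\lambda,\qquad \phi(\lambda)=-\frac{\varrho(|\lambda|^2/L^2)}{\pi\bar\lambda}.
\end{equation}
Each derivative of $T$ acts as minus the same derivative on $\phi$. The function $-\partial_\lambda\phi=\varrho'(|\lambda|^2/L^2)/(\pi L^2)$ is a probability density on the disc, so Eq.~(\ref{stable}) gives (iii). Derivatives of $\phi$ of order $j$ are $O[(L+|\lambda|)^{-1-j}]$. They are integrable for $j\geq2$, which gives (ii).

For (i), take a unit vector of $XA$, and let $h(\lambda)\in[0,1]$ be the mean of $\Pi_\lambda$ in it. The orthogonality relation for displacements gives $\int d^2\lambda\,h(\lambda)\leq CB^2$. Splitting at $|\lambda|=B$, we get $\int d^2\lambda\,h(\lambda)/|\lambda|\leq CB$. Now $\phi$ and its first two derivatives are $O(1/|\lambda|)$, and the norm of an operator is at most twice its numerical radius. This proves (i).~$\blacksquare$

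\medskip
We can now combine the three lemmas. Take $|t|\leq1$ and $s=\gamma(1+it)/2$ in Eq.~(\ref{weyl}), so that $W^{(1+it)/2}=(1-\delta)^{-(1+it)/2}V$. Commuting $z$ and $z^\dagger$ with $V$ (or differentiating, if $\Delta=0$) gives
\begin{equation}
Vz^\dagger=e^{-\Delta s}z^\dagger V,\qquad \int d^2\lambda\,\lambda\mu D=-\chi Vz,\qquad \int d^2\lambda\,\bar\lambda\mu D=\chi z^\dagger V .
\end{equation}
Let $T$ be as in Lemma~\ref{l3}. By (ii) and Taylor's theorem, in operator norm,
\begin{equation}
TD(\lambda)=D(\lambda)T_\lambda=D(\lambda)(T+\lambda\,\partial T)+\bar\lambda\,(\bar\partial T)D(\lambda)+O(|\lambda|^2/L).
\end{equation}
Here we have also moved $\bar\partial T$ through $D(\lambda)$, which only affects the error term. Integrating against $\mu$, we obtain
\begin{equation}
[T-\chi(\bar\partial T)z^\dagger]V=V[T-\chi z(\partial T)]+O(1/L).
\end{equation}
Applied to $\psi_1$, this reads $\|YV\psi-VZ\psi\|_2\leq C/L$, where
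\begin{equation}
Y=e^{-\Delta s}[Tz^\dagger-\chi(\bar\partial T)z^{\dagger2}],\qquad Z=Tz^\dagger-\chi z(\partial T)z^\dagger .
\end{equation}
By (i) and the identity $z(\partial T)=(\partial T)z+\bar\partial\partial T$, we also have $\|YV\|\leq CB$ and $\|Z\psi\|_2\leq CB$.

For complex $\epsilon$ with $|\epsilon|B\leq1$, make the following choice in Eq.~(\ref{dec}):
\begin{equation}
\Xi^\dagger=(1+\epsilon Y)W^{1/2},\qquad y=W^{it/2}(1-\epsilon Z)\psi .
\end{equation}
The remainder is $y'=(1-\delta)^{-(1+it)/2}[\epsilon(VZ-YV)\psi+\epsilon^2YVZ\psi]$, so that $\|y'\|_2\leq C(|\epsilon|/L+|\epsilon|^2B^2)$. Lemma~\ref{l2} gives $\|(\Xi^\dagger\Xi)^\Gamma\|\leq1+C|\epsilon|^2B^2$. Using $\|y\|_2\leq(1+\|y\|_2^2)/2$, the left-hand side of the inequality in Eq.~(\ref{dec}) is at most
\begin{equation}
1-\operatorname{Re}[\epsilon(v_0-\chi v_1)]+C_2\left(|\epsilon|/L+|\epsilon|^2B^2\right),\label{Q}
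\end{equation}
where $v_0=\langle\psi,T\psi_1\rangle$, $v_1=\langle\psi_1,(\partial T)\psi_1\rangle$, and $C_2\geq1$ depends only on the channel.

We have no control over $v_0$, but it does not depend on $t$, whereas $\chi$ does. Fix $d>0$ and two subintervals of $[-1,1]$ such that any value of $\chi$ on the first differs by at least $2d$ from any value on the second. By the triangle inequality and (iii), on the whole of at least one of them,
\begin{equation}
|v_0-\chi v_1|\geq dv_1\geq w^2/C_1,
\end{equation}
where $C_1\geq1$ depends only on the channel. On that interval, choose the phase of $\epsilon$ to minimize Eq.~(\ref{Q}), and set
\begin{equation}
L=\frac{2C_1C_2}{w^2},\qquad |\epsilon|=\frac{w^2}{4C_1C_2B^2}.
\end{equation}
Equation~(\ref{dec}) then holds there with
\begin{equation}
Q=1-\frac{|\epsilon|w^2}{4C_1}=1-\frac{w^{10}}{64C_1^4C_2^3R}.
\end{equation}
For all other $t$, we take $\epsilon=0$ and $Q=1$. Lemma~\ref{l1} and Eqs.~(\ref{flag}), (\ref{w}) and (\ref{W}) give
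\begin{equation}
E_R^\infty(\sigma)\geq\Phi-\gamma(\nu_r-\nu)+\frac{w_R(\sigma_A)^{10}}{CR}.
\end{equation}
The constant is independent of $r$ and $R$, so we may let $r\to\infty$ and optimize over $R$.

It remains to relate $\Sigma=\sup_Rw_R(\sigma_A)^{10}/R$ to the entropy. The eigenvalues of $\sigma_A$ satisfy $p_i\leq1/i$ and $\sum_ip_i\ln w_i\geq\int_0^1\ln u\,du=-1$. Therefore
\begin{equation}
S(\sigma_A)\geq\sum_ip_i\ln i\geq10\sum_ip_i\ln w_i-\ln\Sigma\geq-10-\ln\Sigma .
\end{equation}
This completes the proof of our main inequality.

\begin{theorem}\label{th3}
For every noisy channel $\mathcal E$ there is a finite constant $C$ such that the resource state of any simulation of $\mathcal E$ satisfies
\begin{equation}
E_R^\infty(\sigma)-\Phi(\mathcal E)\geq\frac1C\sup_{R\geq1}\frac{w_R(\sigma_A)^{10}}{R}\geq\frac{e^{-10-S(\sigma_A)}}{C}.
\end{equation}
\end{theorem}

The term $R=1$ is always positive. For a noisy channel, then, no normalizable resource attains $\Phi$, even if it has infinitely many modes or infinite entropy.

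\subsection{Optimal scaling with energy and number of modes}

A state of $M$ modes with at most $N$ mean photons has entropy at most $Mg(N/M)\leq M\ln[e(1+N/M)]$. For noisy channels, Theorem~\ref{th3} therefore gives $\mathcal B_{M,N}-\Phi\geq[e(1+N/M)]^{-M}/C$. The same follows for quantum-limited channels, because the first term of the series in Eq.~(\ref{exact}) is at least $\eta e^{-g(N)}/[2(1-\eta)]$.

For a matching simulation, list the Fock states of $M$ modes in order of total photon number. Each party encodes the single-mode state $|j\rangle$ as the $(j+1)$th state in the list. If that state has $h$ photons, then $j\geq\binom{h+M-1}{M}\geq h^M/M!$. By concavity, a mode with $k$ mean photons is encoded with at most $(M!\,k)^{1/M}$ mean photons.

Apply this encoding to the optimal resource of Theorem~\ref{th1} with budget $N^M/M!$. The REE is unchanged, and the parties simulate $\mathcal E$ by decoding and teleporting. Hence $\mathcal B_{M,N}\leq\Upsilon_{N^M/M!}$, and Eqs.~(\ref{upper}) and (\ref{exact}) give the following.

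\begin{theorem}\label{th4}
Let $\mathcal E$ be a phase-insensitive Gaussian channel which is neither the identity nor entanglement-breaking. There is a constant $C$, depending only on $\mathcal E$, such that
\begin{equation}
\frac{1}{C\,[e(1+N/M)]^{M}}\leq\mathcal B_{M,N}(\mathcal E)-\Phi(\mathcal E)\leq\frac{C\,M!}{N^M}
\end{equation}
whenever $N^M/M!\geq C$. For fixed $M$, the optimal excess is $\Theta(N^{-M})$.
\end{theorem}

\section{Extension to repeater chains\label{sec5}}

Suppose that Alice and Bob are joined by a chain of repeaters, whose links $\mathcal E_i$ are as in Theorem~\ref{th4}. Cutting the chain at link $i$, and merging the nodes on each side, turns any end-to-end protocol into a point-to-point protocol over $\mathcal E_i$~\cite{Net}. The end-to-end secret-key capacity therefore satisfies
\begin{equation}
K(\{\mathcal E_i\})\leq\min_i\mathcal B_{M,N}(\mathcal E_i)\leq\min_i\Upsilon_{N^M/M!}(\mathcal E_i).
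\end{equation}
By Theorem~\ref{th1}, the case $M=1$ strictly improves the chain bound of Ref.~\cite{LBP} at equal resource energy. By Theorem~\ref{th4}, both minima exceed $\min_i\Phi(\mathcal E_i)$ by $\Theta(N^{-M})$.

For instance, let $n$ repeaters divide an additive-noise line of variance $\xi$ into equal links of variance $\xi_n=\xi/(n+1)<1$. With one mode per party, we find
\begin{equation}
K(\{\mathcal E_i\})\leq\xi_n-1-\ln\xi_n+\frac{(1-\xi_n)^3}{12\,\xi_nN}+O(N^{-2}).
\end{equation}

\section{Conclusion\label{sec6}}

We have found the best REE bound on the secret-key capacity that BK teleportation can give at each resource energy. It strictly improves the finite-resource bounds of Refs.~\cite{LBP,L19}. For quantum-limited channels, no other LOCC does better with one mode per party. For all the channels considered, the optimal distance from the PLOB bound is of order $N^{-M}$. With one mode per party, Gaussian resources and standard teleportation are thus optimal at large energy, up to a constant factor in this distance.

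For noisy channels that factor is not determined, since the constant in Theorem~\ref{th3} is not sharp, and we do not know whether $\mathcal B_{1,N}=\Upsilon_N$. Our converses also assume one resource state per channel use, as in Refs.~\cite{LBP,L19}. Extending them to joint simulations of many uses is a natural next step.

\begin{thebibliography}{99}
\bibitem{RMP} C. Weedbrook \textit{et al.}, Rev. Mod. Phys. \textbf{84}, 621 (2012).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{VP} V. Vedral and M. B. Plenio, Phys. Rev. A \textbf{57}, 1619 (1998).
\bibitem{LBP} R. Laurenza, S. L. Braunstein, and S. Pirandola, Sci. Rep. \textbf{8}, 15267 (2018); arXiv:1706.06065.
\bibitem{LS} P. Liuzzo-Scorpo, A. Mari, V. Giovannetti, and G. Adesso, Phys. Rev. Lett. \textbf{119}, 120503 (2017); \textbf{120}, 029904(E) (2018).
\bibitem{KW} E. Kaur and M. M. Wilde, Phys. Rev. A \textbf{96}, 062318 (2017).
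\bibitem{L19} R. Laurenza, S. Tserkis, L. Banchi, S. L. Braunstein, T. C. Ralph, and S. Pirandola, Phys. Rev. A \textbf{100}, 042301 (2019); arXiv:1808.00608.
\bibitem{TDR} S. Tserkis, J. Dias, and T. C. Ralph, Phys. Rev. A \textbf{98}, 052335 (2018).
\bibitem{BK} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. \textbf{80}, 869 (1998).
\bibitem{P1} S. Pirandola, \textit{Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels}, arXiv:2610.06832 (2026).
\bibitem{Falco} A. Falco, F. A. Mele, L. Lami, and V. Giovannetti, \textit{Energy-constrained two-way capacities of the pure-loss channel}, arXiv:2610.12365 (2026).
\bibitem{P2} S. Pirandola, \textit{Energy-constrained two-way capacity bounds for noisy Gaussian channels}, arXiv:2610.08786 (2026).
\bibitem{BP} M. Barber and S. Pirandola, \textit{PPT-assisted capacities of bosonic Gaussian channels}, arXiv:2610.26783 (2026).
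\bibitem{Wilde} M. M. Wilde, Phys. Rev. A \textbf{98}, 042338 (2018).
\bibitem{GA} Y. Gao and G. Adesso, \textit{Gaussian is all you need: R\'enyi optimizers and optical channel simulation}, arXiv:2611.33955 (2026).
\bibitem{WGC} M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett. \textbf{96}, 080502 (2006).
\bibitem{Holevo} A. S. Holevo, J. Math. Phys. \textbf{39}, 1373 (1998).
\bibitem{Vidal} G. Vidal, J. Mod. Opt. \textbf{47}, 355 (2000).
\bibitem{PVP} M. B. Plenio, S. Virmani, and P. Papadopoulos, J. Phys. A \textbf{33}, L193 (2000).
\bibitem{DTG} G. De Palma, D. Trevisan, and V. Giovannetti, Phys. Rev. Lett. \textbf{118}, 160503 (2017).
\bibitem{Junge} M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, Ann. Henri Poincar\'e \textbf{19}, 2955 (2018).
\bibitem{SBT} D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. \textbf{352}, 37 (2017).
\bibitem{Hirschman} I. I. Hirschman, J. Analyse Math. \textbf{2}, 209 (1952).
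\bibitem{AB} L. Ahlfors and A. Beurling, Acta Math. \textbf{83}, 101 (1950).
\bibitem{Net} S. Pirandola, Commun. Phys. \textbf{2}, 51 (2019).
\end{thebibliography}
\end{document}
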